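\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},ref=(\roman*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bk}{\Bbbk}
\newcommand{\Spenc}{\mathcal{S}}
\newcommand{\EJ}{\check{J}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Symb}{\operatorname{Symb}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\symb}{\varsigma}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Dt}{\widetilde{\text{\DH}}}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lemma}[defi]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[defi]{Remark}

\begin{document}

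\title{Higher Order Connections via the Spencer Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Flood, Mantegazza, and Winther that, in noncommutative differential geometry, $n$-connections on a module correspond to connections on its $(n-1)$-jet module which lift the Spencer operator and have curvature valued in symmetric forms.
When jets are written as pairs, an $n$-connection is the graph of a connection, and these two conditions are the two equations that define holonomic jets.
The bijection itself needs no hypotheses, and of the original assumptions only flatness is used to put the curvature condition in its usual form.
We also give a direct proof of the equivalence between higher order connections and natural quantizations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{s:introduction}
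A connection on a vector bundle $E$ can be described either as a covariant derivative or as a section of the projection $J^1E\to E$.
The second description makes sense at every order, and sections of $J^nE\to J^{n-1}E$ are called $n$-connections.
They go back to Ehresmann \cite{Ehresmann}.
Composing an $n$-connection with the Spencer operator (cf.\ \cite{Spencer}) gives an ordinary connection on $J^{n-1}E$, and one can ask which connections arise in this way.
For smooth vector bundles this was answered by Eastwood \cite{Eastwood}; for the holomorphic setting, see \cite{JR}.

Flood, Mantegazza, and Winther constructed jet modules over an arbitrary algebra equipped with an exterior algebra \cite{FMW}, and answered the question in that generality \cite[Theorem~4.18]{HOC}.
Their proof goes through the Spencer complex and bicomplex, a study of curvature by means of sesquiholonomic jets, and a criterion from \cite{Symbol} for recognizing differential operators.
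With these tools they pass from a connection on $J^{n-1}E$ to an operator of order $n$, then to a left splitting of the jet sequence, and finally to a right splitting.
They then check that the constructions in the two directions are mutually inverse.

The proof given here uses none of these tools.
A $1$-jet of a module $M$ is a pair consisting of an element of $M$ and an $M$-valued $1$-form, and $J^nE$ is cut out of $J^1J^{n-1}E$ by two equations on such pairs, cf.\ \S\ref{s:jets}.
A section of the jet projection is therefore a graph $\xi\mapsto(\xi,\nabla\xi)$.
It is linear exactly when $\nabla$ is a connection, and substituting it into the two equations yields the two conditions of the theorem, cf.\ Theorem \ref{theo:main}.
This argument also removes the representability and exactness assumptions, cf.\ Remark \ref{rmk:comparison}.

The description by pairs is not new.
For vector bundles it is called the Spencer decomposition in \cite[Remark~1.1.3]{Salazar}, and the underlying splitting for modules is in \cite[\S2.2.1]{FMW}.
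The two equations are the classical ones for prolonging a relative connection (cf.\ \cite[Chapter~2]{Salazar} and \cite[\S4.5]{CCS}), and an equivalent characterization of noncommutative holonomic jets is given in \cite[Lemma~3.21]{HOC}.
Our contribution is to show that the theorem follows from this description by substitution.
We derive the description directly from the definitions.

The other equivalence established in \cite{HOC} is between higher order connections and natural quantizations, which in turn give star products.
We prove it in \S\ref{s:quantization}.
As in \cite[Theorem~5.7]{HOC}, the tool is the Yoneda lemma, but we apply it to operators of lower order rather than to symbols, so that no representability result for symbols is needed.

\subsection{Notation and terminology}
Throughout, $A$ is a unital associative algebra over a commutative unital ring $\bk$, and $(\Omega^\bullet,d)$ is an exterior algebra over $A$, i.e.\ a differential graded algebra with $\Omega^0=A$ which is generated by $A$ and $dA$.
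All maps are $\bk$-linear, and modules are left $A$-modules.
We write $\Omega^kM=\Omega^k\otimes_AM$ and $\Omega^k(f)=\id\otimes_Af$, and we call $\Omega^k$ \emph{flat} if it is flat as a right $A$-module.
The definitions are those of \cite{FMW,Symbol,HOC}, with most indices suppressed, and each is recalled where it is first needed.

\section{Spencer operators and holonomic jets}
\label{s:jets}
In this section we rewrite the definitions of \cite{FMW} in terms of pairs.
We will use the following standard construction.
Let $p\colon M\to N$ be $A$-linear, and let $D\colon M\to\Omega^1N$ satisfy $D(am)=da\otimes_A pm+aDm$.
Then $D$ extends to $1$-forms as
\begin{equation}
\label{eq:extension}
d_D\colon\Omega^1M\longrightarrow\Omega^2N,
\qquad
\omega\otimes_A m\longmapsto d\omega\otimes_A pm-\omega\wedge Dm.
\end{equation}
This is well defined because $d(\omega a)=(d\omega)a-\omega\wedge da$.
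A \emph{connection} $\nabla$ on $M$ is such a map with $p=\id_M$, and its \emph{curvature} is $R_\nabla=d_\nabla\circ\nabla$.

\subsection{The Spencer decomposition}
The $1$-jet module of $M$ is $J^1M=J^1A\otimes_AM$, where
\begin{equation}
J^1A=(A\otimes_\bk A)/N_d,
\qquad
N_d=\Big\{\sum_i a_i\otimes b_i\ \Big|\ \sum_i a_ib_i=0,\ \sum_i a_i\,db_i=0\Big\}.
\end{equation}
It is spanned by the elements $aj^1m$, where $j^1m=[1\otimes1]\otimes_A m$.
The projection $\pi\colon J^1M\to M$, the \emph{Spencer operator} $\Spenc\colon J^1M\to\Omega^1M$, and the $A$-linear map $\iota^1\colon\Omega^1M\to J^1M$ are given by
\begin{equation}
\pi(aj^1m)=am,
\qquad
\Spenc(aj^1m)=da\otimes_A m,
\qquad
\iota^1(da\otimes_A m)=j^1(am)-aj^1m.
\end{equation}

\begin{lemma}
\label{lemma:pairs}
The map $(\pi,\Spenc)\colon J^1M\to M\oplus\Omega^1M$ is a $\bk$-linear bijection.
Under this identification, $j^1m=(m,0)$, $\iota^1\alpha=(0,-\alpha)$, and
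\begin{equation}
\label{eq:action}
a(m,\alpha)=(am,\ da\otimes_A m+a\alpha).
\end{equation}
\end{lemma}
\begin{proof}
The map $A\otimes_\bk A\to A\oplus\Omega^1$, $a\otimes b\mapsto(ab,(da)b)$, is right $A$-linear.
Its kernel is $N_d$, since $(da)b=d(ab)-a\,db$.
It is onto, since its image contains the elements $(b,0)$, and the forms $(da)b$ span $\Omega^1$.
Applying $-\otimes_AM$ gives the bijection.
The formulas follow from $bj^1m=(bm,db\otimes_A m)$ and the Leibniz rule.
\end{proof}
From now on we write elements of $J^1M$ as pairs.
By \eqref{eq:action}, the construction \eqref{eq:extension} applies to $D=\Spenc$ and $p=\pi$.

\subsection{Holonomic jets}
Fix a module $E$, and put $J^{-1}E=0$ and $J^0E=E$, so that $\pi$ and $\Spenc$ are zero on $J^0E$.
For $n\ge1$, the holonomic jet module $J^nE$ is a submodule of $J^1J^{n-1}E$, and it inherits the maps
\begin{equation}
\pi\colon J^nE\longrightarrow J^{n-1}E,
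\qquad
\Spenc\colon J^nE\longrightarrow\Omega^1J^{n-1}E
\end{equation}
by restriction.
It is defined inductively as the kernel of
\begin{equation}
\label{eq:Theta}
\Theta\colon J^1J^{n-1}E\longrightarrow\Omega^1J^{n-2}E\oplus\Omega^2J^{n-2}E,
\qquad
aj^1\eta\longmapsto(a\,\Spenc\eta,\ da\wedge\Spenc\eta).
\end{equation}
This is \cite[Definition~8.1]{FMW}, where $\Theta$ is written as $\Dt\circ J^1(l)$.
There $l\colon J^{n-1}E\to J^1J^{n-2}E$ is the inclusion, and $\Dt(aj^1(bj^1m))=(a\,db\otimes_A m,\ da\wedge db\otimes_A m)$.
The prolongations $j^n\colon E\to J^nE$ are $j^0=\id_E$ and $j^ne=(j^{n-1}e,0)$.

\begin{lemma}
\label{lemma:equations}
For $n\ge1$, a pair $(\xi,\alpha)\in J^{n-1}E\oplus\Omega^1J^{n-1}E$ lies in $J^nE$ if and only if
\begin{equation}
\label{eq:holonomic}
\Omega^1(\pi)\alpha=\Spenc\xi
\qquad\text{and}\qquad
d_\Spenc\alpha=0.
\end{equation}
\end{lemma}
\begin{proof}
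We claim that $\Theta(\xi,\alpha)=(\Spenc\xi-\Omega^1(\pi)\alpha,\ -d_\Spenc\alpha)$.
Both sides are additive, so we may take $(\xi,\alpha)=aj^1\eta=(a\eta,da\otimes_A\eta)$.
Then $\Spenc(a\eta)-da\otimes_A\pi\eta=a\,\Spenc\eta$ by \eqref{eq:action}, and $-d_\Spenc(da\otimes_A\eta)=da\wedge\Spenc\eta$ by \eqref{eq:extension} and $d^2=0$.
\end{proof}

\subsection{Symmetric forms}
The modules of symmetric forms are $S^0E=E$, $S^1E=\Omega^1E$, and, for $n\ge2$, the kernel $S^nE$ of
\begin{equation}
\delta\colon\Omega^1S^{n-1}E\longrightarrow\Omega^2S^{n-2}E,
\qquad
\omega\otimes_A s\longmapsto\omega\wedge\iota^{n-1}_\wedge s,
\end{equation}
where $\iota^n_\wedge\colon S^nE\to\Omega^1S^{n-1}E$ denotes the inclusion.
The $A$-linear maps $\iota^n\colon S^nE\to J^nE$ of \cite[(8.16)]{FMW} are $\iota^0=\id_E$ and, for $n\ge1$,
\begin{equation}
\label{eq:iota}
\iota^ns=(0,-\kappa^ns),
\qquad\text{where}\qquad
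\kappa^n=\Omega^1(\iota^{n-1})\circ\iota^n_\wedge\colon S^nE\longrightarrow\Omega^1J^{n-1}E.
\end{equation}
The \emph{$n$-jet sequence} is
\begin{equation}
\label{eq:jetsequence}
0\longrightarrow S^nE\xrightarrow{\ \iota^n\ }J^nE\xrightarrow{\ \pi\ }J^{n-1}E\longrightarrow0.
\end{equation}
The next lemma (compare \cite[Theorem~8.30]{FMW}) serves only to translate our result into the language of symmetric forms.

\begin{lemma}
\label{lemma:kernel}
The map $\iota^n$ takes values in $\ker(\pi)\subseteq J^nE$.
It is a bijection onto this kernel if $n\le1$, or if $\Omega^1$ and $\Omega^2$ are flat.
\end{lemma}
\begin{proof}
For $n=0$ this is trivial, and for $n=1$ it is Lemma \ref{lemma:pairs}.
Let $n\ge2$ and argue by induction.
By Lemma \ref{lemma:equations}, $\ker(\pi)$ consists of the pairs $(0,-\alpha)$ with $\Omega^1(\pi)\alpha=0$ and $d_\Spenc\alpha=0$.
Since $\pi\circ\iota^{n-1}=0$ and $\Spenc\circ\iota^{n-1}=-\kappa^{n-1}$, formula \eqref{eq:extension} gives
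\begin{equation}
\label{eq:delta}
d_\Spenc\circ\Omega^1(\iota^{n-1})=\Omega^2(\iota^{n-2})\circ\delta.
\end{equation}
Thus $\alpha=\kappa^ns$ solves both equations, which proves the first claim.
If $\Omega^1$ and $\Omega^2$ are flat, every solution of $\Omega^1(\pi)\alpha=0$ equals $\Omega^1(\iota^{n-1})\beta$ for a unique $\beta\in\Omega^1S^{n-1}E$, and $\Omega^2(\iota^{n-2})$ is injective.
By \eqref{eq:delta}, we then have $d_\Spenc\alpha=0$ if and only if $\beta\in S^nE$.
\end{proof}

\section{Higher order connections}
\label{s:connections}
We now compare sections of the jet projection with connections on $J^{n-1}E$.

\begin{defi}
For $n\ge1$, an \emph{$n$-connection} on $E$ is an $A$-linear map $C\colon J^{n-1}E\to J^nE$ such that $\pi\circ C=\id$.
\end{defi}
If \eqref{eq:jetsequence} is exact, then $C$ and the \emph{associated left splitting} $\lambda\colon J^nE\to S^nE$ determine one another by
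\begin{equation}
\label{eq:splitting}
\iota^n\circ\lambda=\id-C\circ\pi.
\end{equation}
A \emph{differential operator of order at most $n$} is a map $\Delta\colon E\to F$ of the form $\widetilde\Delta\circ j^n$, for some $A$-linear \emph{lift} $\widetilde\Delta\colon J^nE\to F$.
We write $\EJ^nE$ for the submodule of $J^nE$ generated by $j^n(E)$.
If $J^nE=\EJ^nE$, then lifts are unique, and $\widetilde\Delta\circ\iota^n$ is called the \emph{restriction symbol} of $\Delta$.

\begin{theo}
\label{theo:main}
Let $E$ be a module and let $n\ge1$.
\begin{enumerate}
\item\label{main:1} The map $C\mapsto\nabla=\Spenc\circ C$ is a bijection from the $n$-connections on $E$ to the connections $\nabla$ on $J^{n-1}E$ which satisfy
\begin{align}
\Omega^1(\pi)\circ\nabla&=\Spenc,\label{eq:first}\\
\Omega^2(\pi)\circ R_\nabla&=0.\label{eq:second}
\end{align}
Its inverse is given by $C\xi=(\xi,\nabla\xi)$.
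\end{enumerate}
Assume further that $n=1$, or that $\Omega^1$ and $\Omega^2$ are flat.
\begin{enumerate}[resume]
\item\label{main:2} Condition \eqref{eq:second} holds if and only if $R_\nabla$ takes values in $\Omega^2S^{n-1}E\subseteq\Omega^2J^{n-1}E$.
\item\label{main:3} Let $C$ correspond to $\nabla$.
Then the $n$-jet sequence is split exact, and there is a unique map $\nabla^n\colon E\to S^nE$ such that
\begin{equation}
\label{eq:nablan}
\Omega^1(\iota^{n-1})\circ\iota^n_\wedge\circ\nabla^n=\nabla\circ j^{n-1}.
\end{equation}
It is a differential operator of order at most $n$, with lift the left splitting $\lambda$ associated to $C$.
\end{enumerate}
\end{theo}
\begin{proof}\
\begin{enumerate}
\item By Lemma \ref{lemma:pairs}, the $\bk$-linear sections of $\pi\colon J^1J^{n-1}E\to J^{n-1}E$ are the graphs $C\xi=(\xi,\nabla\xi)$ of $\bk$-linear maps $\nabla\colon J^{n-1}E\to\Omega^1J^{n-1}E$, and $\nabla=\Spenc\circ C$.
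By \eqref{eq:action}, $C$ is $A$-linear if and only if $\nabla$ is a connection.
By Lemma \ref{lemma:equations}, $C$ takes values in $J^nE$ if and only if \eqref{eq:first} holds and $d_\Spenc\circ\nabla=0$.
Given \eqref{eq:first}, we have
\begin{equation}
\Omega^2(\pi)\,d_\nabla(\omega\otimes_A\xi)
=d\omega\otimes_A\pi\xi-\omega\wedge\Spenc\xi
=d_\Spenc(\omega\otimes_A\xi),
\end{equation}
and hence $d_\Spenc\circ\nabla=\Omega^2(\pi)\circ R_\nabla$.

\item For $n=1$ both conditions are vacuous.
Otherwise, Lemma \ref{lemma:kernel} and the flatness of $\Omega^2$ show that $\Omega^2(\iota^{n-1})$ identifies $\Omega^2S^{n-1}E$ with the kernel of $\Omega^2(\pi)$.

\item The sequence is left exact by Lemma \ref{lemma:kernel}, and $C$ is a section of $\pi$.
For $e\in E$, \eqref{eq:splitting} gives
\begin{equation}
\iota^n(\lambda j^ne)=j^ne-Cj^{n-1}e=(0,-\nabla j^{n-1}e).
\end{equation}
By \eqref{eq:iota}, this says that $\nabla^n=\lambda\circ j^n$ satisfies \eqref{eq:nablan}.
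There is no other solution, because $\iota^n$, and hence $\kappa^n$, is injective.\qedhere
\end{enumerate}
\end{proof}

\begin{rmk}
\label{rmk:comparison}
Theorem \ref{theo:main} contains all of \cite[Theorem~4.18]{HOC}.
For $n>1$, that result assumes, besides the flatness of $\Omega^1$ and $\Omega^2$, that $J^nE=\EJ^nE$, that the $n$-jet sequence is exact, that the $(n-1)$-jet sequence is left exact, and that $\iota^{n-2}$ is injective.
Its bijection is given by \ref{main:1} and \ref{main:2}.
Its description of the inverse is \ref{main:3}: when $J^nE=\EJ^nE$, the operator $\nabla^n$ has the unique lift $\lambda$, its restriction symbol is $\lambda\circ\iota^n=\id$, and $C$ is recovered from $\lambda$ by \eqref{eq:splitting}.
For $n=1$ we have $\nabla^1=\nabla$, so we obtain the correspondence of \cite[Proposition~4.10]{FMW} between a connection and the splitting given by its lift.
\end{rmk}

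\begin{rmk}
Dropping the assumption $J^nE=\EJ^nE$ does add new cases.
Let $E=A=\R[x,y]$, and truncate the de Rham algebra by setting $\Omega^k=0$ for $k\ge2$.
Then $\Omega^1$ and $\Omega^2$ are flat.
Since $J^1A$ is free and is generated by $j^1(A)$, the map $\pi\colon J^2A\to J^1A$ has a section.
However, $(0,dx\otimes_A\iota^1dy)$ lies in $J^2A$ and not in $\EJ^2A$.
Indeed, the elements of $\EJ^2A$ also satisfy \eqref{eq:holonomic} for the full de Rham algebra, where $d_\Spenc(dx\otimes_A\iota^1dy)=dx\wedge dy\ne0$.
\end{rmk}

\section{Quantization}
\label{s:quantization}
In this section we relate sections of the jet projection to sections of the symbol map.
Let $\Diff^n(E,F)$ be the $\bk$-module of differential operators of order at most $n$, with $\Diff^{-1}(E,F)=0$.
It contains $\Diff^{n-1}(E,F)$, because $j^{n-1}=\pi\circ j^n$.
The \emph{symbol map} is the quotient map
\begin{equation}
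\symb^n\colon\Diff^n(E,F)\longrightarrow\Symb^n(E,F)=\Diff^n(E,F)/\Diff^{n-1}(E,F).
\end{equation}

\subsection{Natural quantizations}
\begin{defi}
A \emph{natural $n$-quantization} for $E$ is a section $q^n\colon\Symb^n(E,F)\to\Diff^n(E,F)$ of $\symb^n$ which is natural in the module $F$.
A \emph{natural full quantization} is a choice of $q^n$ for every $n\ge0$.
\end{defi}

\begin{theo}
\label{theo:quantization}
Let $n\ge1$.
Suppose that $J^nE=\EJ^nE$ and that $\pi\colon J^nE\to J^{n-1}E$ is onto.
Then the formula
\begin{equation}
\label{eq:quantization}
q^n(\symb^n\Delta)=\widetilde\Delta\circ(\id-C\circ\pi)\circ j^n
\end{equation}
defines a bijection between $n$-connections $C$ on $E$ and natural $n$-quantizations $q^n$ for $E$.
If the $n$-jet sequence is exact, then $q^n(\symb^n\Delta)=(\widetilde\Delta\circ\iota^n)\circ\nabla^n$, where $\nabla^n=\lambda\circ j^n$.
\end{theo}
\begin{proof}
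Since $\pi$ is onto, we also have $J^{n-1}E=\EJ^{n-1}E$.
Lifts are therefore unique in orders $n-1$ and $n$, and they identify the inclusion $\Diff^{n-1}(E,-)\subseteq\Diff^n(E,-)$ with
\begin{equation}
-\circ\pi\colon\Hom_A(J^{n-1}E,-)\longrightarrow\Hom_A(J^nE,-).
\end{equation}
Natural sections $q^n$ of the quotient map correspond to natural retractions $\id-q^n\circ\symb^n$ of this inclusion.
By the Yoneda lemma, the natural transformations $\Hom_A(J^nE,-)\to\Hom_A(J^{n-1}E,-)$ are the maps $-\circ C$, for a unique $A$-linear $C\colon J^{n-1}E\to J^nE$.
Such a map is a retraction if and only if $\pi\circ C=\id$.
This gives the bijection \eqref{eq:quantization}, and the last claim follows from \eqref{eq:splitting}.
\end{proof}
When the $n$-jet sequence is split exact, this is \cite[Theorem~5.7]{HOC}.

\begin{cor}
\label{cor:systems}
Suppose that $J^nE=\EJ^nE$ for all $n$.
Then the following are in bijective correspondence:
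\begin{enumerate}
\item systems consisting of an $n$-connection on $E$ for each $n\ge1$;
\item systems consisting of a connection on $J^{n-1}E$ satisfying \eqref{eq:first} and \eqref{eq:second} for each $n\ge1$;
\item natural full quantizations for $E$.
\end{enumerate}
\end{cor}
\begin{proof}
Each $\pi$ is onto, since it maps $\EJ^nE$ onto $\EJ^{n-1}E$, and $q^0$ is necessarily the identity.
Now apply Theorem \ref{theo:main}.\ref{main:1} and Theorem \ref{theo:quantization} in each order.
\end{proof}

\subsection{Star products}
We finish by indicating how the star product of \cite[\S5.4]{HOC} is obtained from these data.
Write $\Diff^n=\Diff^n(E,E)$ and $\Symb^n=\Symb^n(E,E)$.
We use the fact that $\Diff^n\circ\Diff^m\subseteq\Diff^{n+m}$, cf.\ \cite[Proposition~10.3]{FMW}.
It makes $\Symb^\bullet=\bigoplus_n\Symb^n$ a graded algebra, and $\bigoplus_nh^n\Diff^n$ an algebra over $\bk[h]$, where $h$ is a central variable.

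A full quantization gives $\Diff^n=\bigoplus_{k\le n}q^k(\Symb^k)$, by induction on $n$.
Hence
\begin{equation}
\Symb^\bullet[h]\longrightarrow\bigoplus_{n\ge0}h^n\Diff^n,
\qquad
h^i\sigma\longmapsto h^{i+k}q^k(\sigma)\quad\text{for }\sigma\in\Symb^k,
\end{equation}
is a $\bk[h]$-linear bijection.
Pulling back composition along it gives a unital associative product $\star$ on $\Symb^\bullet[h]$.
Explicitly, for $\sigma\in\Symb^n$ and $\tau\in\Symb^m$, write $q^n(\sigma)\circ q^m(\tau)=\sum_{k}q^k(c_k)$ with $c_k\in\Symb^k$.
Then
\begin{equation}
\sigma\star\tau=\sum_{k=0}^{n+m}h^{n+m-k}c_k,
\end{equation}
which is the formal star product of \cite{HOC}.
Its constant term $c_{n+m}$ is the product of $\sigma$ and $\tau$ in $\Symb^\bullet$.

\end{document}
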